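\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\paragraph}[1]{\par\vspace{7pt}\noindent\textbf{#1.}}
\newcommand{\ShEx}{\ensuremath{\mathsf{ShEx}}}
\newcommand{\ShExZero}{\ensuremath{\mathsf{ShEx_0}}}
\newcommand{\NP}{\textnormal{NP}}
\newcommand{\EXP}{\textnormal{EXP}}
\newcommand{\coNEXP}{\textnormal{coNEXP}}
\newcommand{\oldbound}{\ensuremath{\textnormal{co2NEXP}^{\textnormal{NP}}}}
\newcommand{\dbl}{\mathbin{::}}
\newcommand{\sh}{\mathbin{\|}}
\newcommand{\bigsh}{\mathop{\big\|}\nolimits}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title{Containment of Shape Expression Schemas:\\
An Elementary Proof with a Tight Bound}
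\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staworko and Wieczorek showed that containment of \emph{shape expression
schemas} (\ShEx) for RDF graphs is decidable. Using bounds for quantified
Presburger arithmetic, they placed this \coNEXP-hard problem in \oldbound. We
give a short proof of the upper bound whose only tools are Hall's marriage
theorem and Cramer's rule. It also saves an exponential, and so shows that the
problem is \coNEXP-complete. For \emph{shape graphs}, a pigeonhole argument can
replace the linear algebra, which leads to a short proof of the known
\EXP-completeness of that case.
\end{abstract}

\section{Introduction}

A shape expression schema (\ShEx) describes RDF graphs by means of types. The
rule of a type says which outgoing edges a node of that type may have, and a
graph satisfies the schema when all its nodes can be typed~\cite{icdt}.
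Consider, for example, the schemas
\begin{align*}
H_0:\quad&\mathtt{Page}\to\mathtt{next}\dbl\mathtt{Page}^{?}\sh
  \mathtt{prev}\dbl\mathtt{Page}^{?},\\
K_0:\quad&\mathtt{Fwd}\to\mathtt{next}\dbl\mathtt{Fwd},\qquad
  \mathtt{Bwd}\to\mathtt{prev}\dbl\mathtt{Bwd}.
\end{align*}
Let $G_0$ consist of a $\mathtt{next}$-edge from $v$ to $w$ and a
$\mathtt{prev}$-edge from $w$ to $v$. Both nodes are pages, so $G_0$ satisfies
$H_0$. It violates $K_0$, because neither label can be followed forever.

The \emph{containment} problem asks whether every graph that satisfies a schema
$H$ also satisfies a schema $K$. The main theorem of Staworko and Wieczorek on
arbitrary schemas~\cite[Section~6]{sw18} states that this problem is
\coNEXP-hard and in \oldbound, and that when containment fails there is a
counter-example of doubly exponential size in compressed form. Their proof
fuses nodes that have the same types. It then describes the neighborhood of a
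node by a Presburger formula with exponentially many variables on both sides of
a quantifier alternation. Weispfenning's theorem on quantified Presburger
arithmetic~\cite{weis} bounds the solutions, and the \NP{} upper bound for
existential Presburger arithmetic provides an oracle that validates the result.

We prove the theorem without either result on Presburger arithmetic and without
an oracle. First, we turn a counter-example into a \emph{refutation}, a list of
sets of types with one neighborhood for each set. The list can be checked entry
by entry, so it remains to shrink and test a single neighborhood. By Hall's
theorem, whether a neighborhood fits a rule is a question about only linearly
many integer unknowns. One short lemma then finishes the proof: an integer point
can be moved close to a corner of a hyperplane arrangement without crossing any
hyperplane. Applied to the unknowns, the lemma gives the test. Applied to the
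neighborhood, it gives the size bound.

This approach yields:
\begin{itemize}
\itemsep0pt
\item compressed counter-examples of singly exponential size for \ShEx{}
  (Theorem~\ref{thm:size});
\item \coNEXP-completeness of containment for \ShEx{} (Theorem~\ref{thm:main}),
  which to our knowledge had remained open since~\cite{sw18};
\item short proofs of the exponential bound on counter-examples for shape
  graphs~\cite{sw18} and of the \EXP-completeness of their containment, which
  was obtained in the conference version~\cite{sw19}.
\end{itemize}

\paragraph{Related work}
Compressed graphs and the plan of keeping one node for each set of types come
from~\cite{sw18}. Our comments on the original proof refer to that preprint.
Refutations adapt the subset construction for tree automata~\cite{tata}, and
the search for them in Section~\ref{sec:zero} begins with an elimination in the
style of Pratt~\cite{pratt}. Counting the uses of subexpressions is the usual
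way to describe Parikh images~\cite{vss,sw18}, and network flows were used for
\ShEx{} validation in~\cite{icdt}.

The closest precedent for our arithmetic is the work of Haase, Krishna, Madnani,
Mishra, and Zetzsche~\cite{qe}. We borrow their idea of replacing a block of
existential quantifiers by exponentially many affine functions of the
parameters. Lemma~\ref{lem:corner} is a variant of their geometric proposition,
which extends the bound of von zur Gathen and Sieveking~\cite{gs}. We prove it
directly, by an integer version of the classical walk to a vertex of a
polyhedron. For plain commutative languages, the \coNEXP{} upper bound is due to
Huynh~\cite{huynh} and the lower bound to Haase and Hofman~\cite{hh}. As
in~\cite{sw18}, hardness for \ShEx{} is inherited from the latter. Recent work
treats validation for richer versions of \ShEx~\cite{common} and containment
for the related language SHACL~\cite{shacl}. We do not revisit the results
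of~\cite{sw18} on embeddings and deterministic schemas.

\paragraph{Organization}
Section~\ref{sec:basics} fixes notation and Section~\ref{sec:ref} introduces
refutations. Section~\ref{sec:zero} applies them to shape graphs.
Section~\ref{sec:shex} proves the main theorem and does not depend on
Section~\ref{sec:zero}. Section~\ref{sec:end} concludes.

\section{Basic notions}
\label{sec:basics}

\paragraph{Bags}
A \emph{bag} over a finite set $\Delta$ is a vector in $\N^\Delta$, which we
also view as a collection of occurrences of symbols. For sets of bags, let
$L_1\uplus L_2=\{z_1+z_2\mid z_1\in L_1,\ z_2\in L_2\}$, $L^0=\{0\}$, and
$L^{j+1}=L\uplus L^j$.

\paragraph{Regular bag expressions}
Expressions over $\Delta$ are built from $\epsilon$ and the symbols of
$\Delta$, which denote the empty bag and the one-element bags, using three
operations:
\[
L(E_1\mid E_2)=L(E_1)\cup L(E_2),\quad
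L(E_1\sh E_2)=L(E_1)\uplus L(E_2),\quad
L(E^{[k;\ell]})=\textstyle\bigcup_{k\le i\le\ell}L(E)^i.
\]
The bounds $k\le\ell$ are written in binary, and $\ell$ may be $\infty$. The
\emph{basic} intervals are $[1;1]$, $[0;1]$, $[1;\infty]$, and $[0;\infty]$.
The first is left implicit, and the others are written $?$, $+$, and $*$.

\paragraph{Graphs}
A \emph{(compressed) graph} over a set $\Sigma$ of labels has a finite set $N$
of nodes and a function $\mu:N\times\Sigma\times N\to\N$. The
\emph{multiplicity} $\mu(v,a,w)$, written in binary, is the number of $a$-edges
from $v$ to $w$. RDF graphs are modeled by \emph{simple} graphs, whose
multiplicities are at most $1$.

\paragraph{Shape Expression Schemas}
A \emph{schema} $S$ has a finite set $\Gamma_S$ of types and a rule
$t\to\delta(t)$ for each type $t$. Here $\delta(t)$ is an expression over
$\Sigma\times\Gamma_S$, whose symbols are written $a\dbl s$. The schema is a
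\emph{shape graph} if every $\delta(t)$ is a $\sh$-product of factors
$a\dbl s^I$ with basic intervals $I$. The class of shape graphs is \ShExZero.

A \emph{kind} is a set of types, and a \emph{profile} is a bag of pairs $(a,X)$
of a label and a kind. A profile \emph{uses} the kinds that occur in it. A
\emph{resolution} of a profile is a bag obtained by replacing each occurrence
of each pair $(a,X)$ with some $a\dbl s$, $s\in X$. A profile \emph{matches}
$t$ if one of its resolutions belongs to $L(\delta(t))$. Matching is
\emph{monotone}: enlarging the kinds can only add resolutions.

A \emph{typing} $T$ of a graph assigns a kind to each node. The profile of $v$
under $T$ has one occurrence of $(a,T(w))$ for each $a$-edge from $v$ to a node
$w$. (Its resolutions form the language of the signature of $v$
in~\cite{sw18}.) The typing is \emph{valid} if the profile of every node $v$
matches all types in $T(v)$. The \emph{stages} are the typings
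\[
T_0(v)=\Gamma_S,\qquad
T_{i+1}(v)=\{t\mid\text{the profile of $v$ under $T_i$ matches $t$}\}.
\]
By monotonicity they decrease and contain every valid typing, so they stabilize
at the \emph{maximal} valid typing. A node \emph{has} the types that this
typing gives it. The graph \emph{satisfies} $S$ if every node has a type.

\paragraph{Containment}
A \emph{counter-example} for schemas $H$ and $K$ is a graph that satisfies $H$
but not $K$. We write $H\subseteq K$ if there is no simple counter-example.
Simplicity makes no difference here. A graph with multiplicities at most
$M\ge1$ can be \emph{unpacked} into the simple graph on $N\times\{1,\dots,M\}$
that has an $a$-edge from $(v,i)$ to $(w,j)$ iff $j\le\mu(v,a,w)$. By
induction, every stage gives $(v,i)$ the same kind as $v$.

From now on, $H$ and $K$ have total size $n$, the set $\Sigma$ consists of the
labels they mention, and \emph{exponential} means at most $2^{n^{O(1)}}$. We
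take $\Gamma_H$ and $\Gamma_K$ to be disjoint and let kinds be subsets of
$\Gamma=\Gamma_H\cup\Gamma_K$. Whether a profile matches a type of $H$ depends
only on the $\Gamma_H$-parts of its kinds, and likewise for $K$.

\section{Refutations}
\label{sec:ref}

A cyclic argument can show that a node has a type, but only a well-founded
argument can show that it lacks one. The following definition reflects this
difference.

\begin{definition}[Refutation]
A \emph{refutation} is a list of distinct kinds $X_1,\dots,X_p$, one of them
disjoint from $\Gamma_K$, together with profiles $x_1,\dots,x_p$ that use only
these kinds, such that for every $i$:
\begin{itemize}
\itemsep0pt
\item[(R1)] $X_i\cap\Gamma_H$ is nonempty and $x_i$ matches all its members.
\item[(R2)] If $X_i$ contains $\Gamma_K$, then so does every kind used by
  $x_i$. Otherwise, $x_i$ uses only $X_1,\dots,X_{i-1}$ and matches no type in
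  $\Gamma_K\setminus X_i$.
\end{itemize}
The \emph{graph} of the refutation has nodes $X_1,\dots,X_p$ and multiplicities
$\mu(X_i,a,X_j)=x_i(a,X_j)$.
\end{definition}

\begin{proposition}
\label{prop:ref}
The graph of a refutation is a counter-example. Conversely, if $H\nsubseteq K$,
then a refutation exists.
\end{proposition}

\begin{proof}
By (R1), the typing $X_i\mapsto X_i\cap\Gamma_H$ is valid and shows that the
graph satisfies $H$. Let $T$ be its maximal typing for $K$. We show
$T(X_i)\subseteq X_i$ by induction on $i$. This is trivial if
$\Gamma_K\subseteq X_i$. Otherwise, every successor $X_j$ of $X_i$ has $j<i$
and hence $T(X_j)\subseteq X_j$. By monotonicity $x_i$ matches all types in
$T(X_i)$, and by (R2) they lie in $X_i$. Thus a kind disjoint from $\Gamma_K$
is a node with no type of $K$.

Conversely, take a counter-example. Let $P$ be its maximal typing for $H$, let
$T_0,T_1,\dots$ be its stages for $K$, and put $R_i(v)=P(v)\cup T_i(v)$. The
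profile of $v$ under $R_i$ matches exactly the types in $R_{i+1}(v)$. List the
kinds of the form $R_i(v)$ in order of the first stage $i$ at which they
appear. If a kind first appears as $R_i(v)$, give it the profile of $v$ under
$R_{i-1}$, or under $R_0$ when $i=0$. Then (R1) holds. So does (R2), because
the listed kinds that contain $\Gamma_K$ are exactly those of stage~$0$.
Finally, $T_i(v)$ is empty for some $i$ and $v$.
\end{proof}

The intermediate stages cannot be ignored. The argument
in~\cite[Section~6.1]{sw18} fuses nodes with equal maximal typings, and this can
destroy a counter-example. Both nodes of $G_0$ have just the type
$\mathtt{Page}$, but fusing them as described there leaves a single loop, which
satisfies $K_0$.

We call a profile $x'$ a \emph{substitute} for $x$ if it matches the same types
as $x$ and uses only kinds that $x$ uses. A refutation remains a refutation
when its profiles are replaced by substitutes. Since it has at most $2^n$
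kinds, bounding counter-examples comes down to finding small substitutes.

\section{Shape graphs}
\label{sec:zero}

In this section $H$ and $K$ are shape graphs. Small substitutes are then
obtained by deleting occurrences.

\subsection{Counter-example}

\begin{lemma}
\label{lem:short}
Every profile $x$ has a substitute with at most $2n$ elements.
\end{lemma}

\begin{proof}
Let $t$ be a type whose rule has $m$ factors. Matching $t$ means assigning each
occurrence $(a,X)$ to a factor $a\dbl s^I$ with $s\in X$, so that the number of
occurrences each factor receives lies in its interval. We mark at most $m+1$
occurrences of $x$ so that a sub-bag containing them matches $t$ iff $x$ does.

If $x$ matches $t$, fix an assignment and mark one occurrence for each factor
that receives any. This suffices because all lower bounds are at most $1$.

If $x$ does not match $t$, call an occurrence \emph{free} when it can be
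assigned to a factor with upper bound $\infty$. If more than $m$ occurrences
are not free, mark $m+1$ of them. They cannot fit into at most $m$ factors of
capacity $1$. Otherwise, mark all occurrences that are not free. An assignment
for a sub-bag containing them would extend to $x$, so there is none.

The occurrences marked for at least one type form the substitute.
\end{proof}

We apply the lemma to the profiles of a refutation and unpack its graph.

\begin{theorem}
If $H,K\in\ShExZero$ and $H\nsubseteq K$, then there is a simple
counter-example with at most $2n\cdot2^n$ nodes.
\end{theorem}

\subsection{Complexity}

Like~\cite{sw18}, we derive hardness from tree automata. Deciding whether a
nondeterministic top-down automaton accepts all finite trees over its ranked
alphabet is \EXP-complete~\cite{seidl,tata}.

\begin{theorem}
Deciding $H\subseteq K$ for shape graphs is \EXP-hard.
\end{theorem}

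\begin{proof}
Let the automaton have initial state $q_0$ and alphabet $\Phi$, with maximal
arity $k$ and a constant $f_0$. The edge labels are $\#$, the numbers
$1,\dots,k$, and the symbols of $\Phi$. The schema $H$ has the rules
\[
r\to\#\dbl t,\qquad t\to\bigsh_{a\ne\#}a\dbl t^{?}.
\]
The schema $K$ has a copy $t'$ of $t$, types $r'$ and $\beta$, and a type for
each transition $\tau=(q,f,q_1,\dots,q_h)$. Let $\Theta_q$ consist of $\beta$
and the transitions from $q$, and write $a\dbl\Theta_q^*$ for
$\bigsh_{s\in\Theta_q}a\dbl s^*$. The remaining rules are
\begin{gather*}
r'\to\#\dbl\Theta_{q_0}^*,\qquad \beta\to\bigsh_{i\le k}i\dbl t'^*,\\
\tau\to f\dbl t'\sh\Bigl(\bigsh_{g\in\Phi}g\dbl t'^*\Bigr)
\sh\Bigl(\bigsh_{i\le h}i\dbl\Theta_{q_i}^*\Bigr)
\sh\Bigl(\bigsh_{h<i\le k}i\dbl t'^*\Bigr).
\end{gather*}

Suppose some tree is rejected. Give each of its nodes an $i$-edge to its $i$-th
child, and an edge labeled with its symbol to a common sink. Add a new node
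with a $\#$-edge to the root. This graph satisfies $H$. No tree node has type
$\beta$, and a tree node of type $\tau$ has symbol $f$ and children with types
in $\Theta_{q_1},\dots,\Theta_{q_h}$. A type of $K$ for the new node could only
be $r'$ and would thus yield an accepting run. Hence $H\nsubseteq K$.

Suppose all trees are accepted, and take a graph that satisfies $H$, with
stages $T_j$ for $K$. Every node $w$ of type $t$ has type $t'$. We unfold such
nodes into finite trees $\sigma_j(w)$. If $j=0$ or $w$ has no outgoing label in
$\Phi$, let $\sigma_j(w)=f_0$. Otherwise, put one such label $f$ at the root.
Its $i$-th subtree is $\sigma_{j-1}(w_i)$ if $w$ has an $i$-edge to a node
$w_i$, and $f_0$ if it has no $i$-edge. By induction on $j$, if $\sigma_j(w)$
is accepted from $q$, then $T_j(w)$ meets $\Theta_q$: it contains $\beta$ in
the first case, and the first transition of the run in the second. Taking $j$
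large, we see that $w$ has a type in $\Theta_{q_0}$. So every node of type $r$
has type $r'$, and the graph satisfies $K$.
\end{proof}

\begin{theorem}
Deciding $H\subseteq K$ for shape graphs is in \EXP.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:short}, we need only consider profiles with at most $2n$
elements. There are exponentially many, and we find the types they match by
trying all assignments.

Start with the list of all kinds that contain $\Gamma_K$. Repeatedly delete a
kind for which no profile over the remaining kinds satisfies (R1). Then
repeatedly append a new kind, not containing $\Gamma_K$, for which some profile
satisfies (R1) and (R2). This takes exponential time. If the final list has a
kind disjoint from $\Gamma_K$, it gives a refutation. Conversely, take a
refutation with such short profiles. Its kinds that contain $\Gamma_K$ are
never deleted, since their profiles use only these kinds. By induction along
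its list, all its other kinds get appended.
\end{proof}

\section{Shape Expression Schemas}
\label{sec:shex}

We now allow arbitrary schemas $H$ and $K$ and prove the main theorem.

\subsection{Counter-example}

\paragraph{Linear constraints}
A profile has exponentially many coordinates. Nevertheless, matching can be
expressed with few additional unknowns.

\begin{lemma}
\label{lem:linear}
For every type $t$ one can construct, in exponential time, a Boolean
combination $\varphi_t(x,u)$ of linear equations and inequalities such that a
profile $x$ matches $t$ iff $\varphi_t(x,u)$ holds for some $u\in\Z^m$. Here
$m\le n$, and all coefficients are integers of absolute value at most $2^n$.
\end{lemma}

\begin{proof}
For each node $F$ of the syntax tree of $E=\delta(t)$, take an unknown
$u_F\ge0$ that counts the uses of $F$, and require
\[
\begin{array}{ll}
u_F=u_{F_1}+u_{F_2}&\text{if }F=(F_1\mid F_2),\\
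u_F=u_{F_1}=u_{F_2}&\text{if }F=(F_1\sh F_2),\\
k\,u_F\le u_{F_1}\le\ell\,u_F&\text{if }F=F_1^{[k;\ell]}.
\end{array}
\]
For $\ell=\infty$, the last inequality stands for
$u_F=0\Rightarrow u_{F_1}=0$. Define the bag $z_u$ by letting $z_u(\alpha)$ be
the sum of $u_F$ over the leaves $F$ with symbol $\alpha$. Then $L(E)^j$ is the
set of bags $z_u$ for the solutions $u$ with $u_E=j$. This follows by induction
on $E$ from the identities
\[
(L_1\cup L_2)^j=\bigcup_{j_1+j_2=j}L_1^{j_1}\uplus L_2^{j_2},\quad
(L_1\uplus L_2)^j=L_1^j\uplus L_2^j,\quad
\Bigl(\bigcup_{k\le i\le\ell}L^i\Bigr)^j=\bigcup_{jk\le i\le j\ell}L^i,
\]
where $0\cdot\infty=0$.

For $U\subseteq\Sigma\times\Gamma$, let $x[U]$ be the sum of $x(a,X)$ over the
pairs with $\{a\}\times X\subseteq U$. A bag $z$ is a resolution of $x$ iff
\begin{equation}
\label{eq:hall}
\sum_{\alpha\in U}z(\alpha)\ge x[U]\quad\text{for all $U$, with equality for
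$U=\Sigma\times\Gamma$.}
\end{equation}
Necessity is clear. For sufficiency, join each occurrence $(a,X)$ in $x$ to the
occurrences in $z$ of symbols from $\{a\}\times X$. The two sides have equal
size. For a set $Y$ of occurrences in $x$, let $U$ be the union of their sets
$\{a\}\times X$. Then $Y$ has $\sum_{\alpha\in U}z(\alpha)\ge x[U]\ge|Y|$
neighbors. Hall's theorem now gives a perfect matching, which shows that $z$ is
a resolution.

Let $\varphi_t$ be the conjunction of the constraints on $u$, the equation
$u_E=1$, and \eqref{eq:hall} for $z=z_u$.
\end{proof}

\paragraph{Walking to a corner}
Below, the \emph{sign} of a number is $-$, $0$, or $+$, and congruences between
vectors are coordinatewise.

\begin{lemma}
\label{lem:corner}
Let $\F$ be a finite set of affine functions on $\Z^m$ with integer
coefficients, including the $m$ coordinate functions. Let $c$ bound the
absolute values of the coefficients of their linear parts, and let $q$ be a
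positive integer. For every $u\in\Z^m$ there is $u'\in\Z^m$ such that
\begin{enumerate}
\itemsep0pt
\item[(a)] $u'\equiv u\pmod q$, and each $f\in\F$ has the same sign at $u'$ as
  at $u$;
\item[(b)] $|f(u')|\le q\,m!\,c^m$ for some $m$ functions $f\in\F$ with linearly
  independent linear parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function \emph{small} at a point if its absolute value there is at most
$q\,m!\,c^m$. Among the points satisfying (a), choose $u'$ with the most small
functions, and suppose that (b) fails. Take a maximal independent set of linear
parts of small functions, and extend it by unit vectors to $m-1$ independent
vectors $a_1,\dots,a_{m-1}$. Let $e$ be the nonzero integer vector with
$a\cdot e=\det(a,a_1,\dots,a_{m-1})$ for all $a$.

A step by $\pm qe$ leaves the functions that are small at $u'$ unchanged. It
changes any other function of $\F$ by at most $q\,m!\,c^m$, so it cannot alter
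the sign of a function that is not small before the step. Some coordinate does
change, and is therefore not small. Starting at $u'$, step repeatedly in the
direction that moves this coordinate towards $0$, and stop as soon as another
function becomes small. The point reached satisfies (a) and has more small
functions than $u'$, a contradiction.
\end{proof}

\paragraph{Small substitutes}
We apply Lemma~\ref{lem:corner} first to the unknowns and then to the profile.

\begin{lemma}
\label{lem:profile}
Let $x$ be a profile.
\begin{enumerate}
\itemsep0pt
\item[(1)] The types that $x$ matches can be computed in time exponential in
  $n$ and polynomial in the bit length of $x$.
\item[(2)] There is a substitute for $x$ whose bit length is exponential in $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a type $t$, let $\F_t$ consist of the $m$ coordinates of $u$ and, for
each atom of $\varphi_t$, the difference of its two sides. The truth of
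$\varphi_t(x,u)$ depends only on the signs of the values $f(x,u)$ for
$f\in\F_t$.

Put $C=n!\,2^{n^2}$. Choose $f_1,\dots,f_m\in\F_t$ whose linear parts in $u$
are independent, and integers $r_1,\dots,r_m$ in $[-C,C]$. The system
$f_i(x,u)=r_i$, $1\le i\le m$, has a unique rational solution $u=g(x)$. We call
the affine map $g$ a \emph{candidate} for $t$. Since $m\le n$, there are only
exponentially many candidates. By Cramer's rule, their coefficients are
fractions with denominators at most $C$ and numerators of polynomial bit
length. We have
\begin{equation}
\label{eq:cand}
\text{$x$ matches $t$}\iff
\text{$g(x)\in\Z^m$ and $\varphi_t(x,g(x))$ for some candidate $g$ for $t$.}
\end{equation}
Indeed, Lemma~\ref{lem:linear} gives the implication from right to left. For
the other one, fix $x$, take $u$ with $\varphi_t(x,u)$, and apply
Lemma~\ref{lem:corner} with $q=1$ to the functions $f(x,\cdot)$, $f\in\F_t$. By
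(a) the new point still satisfies $\varphi_t$, and by (b) it equals $g(x)$ for
some candidate $g$. Trying all candidates proves (1).

(2) Put $q=C!$, a number of exponential bit length. For every candidate $g$,
the map $qg$ has integer coefficients, so whether $g(x)$ is integral depends
only on $x$ modulo $q$. Apply Lemma~\ref{lem:corner} with this modulus to the
point $x$, in dimension $d=|\Sigma|\,2^{|\Gamma|}$. Use the $d$ coordinates and
all functions
\[
y\mapsto q\,f(y,g(y))\qquad
(t\in\Gamma,\ f\in\F_t,\ g\text{ a candidate for }t).
\]
By (a), the resulting point $x'$ is nonnegative and has the same support as
$x$. Also by (a), the right side of \eqref{eq:cand} has the same truth value at
$x'$ as at $x$, for every $t$. Thus $x'$ is a substitute for $x$.

Let $c$ be the largest absolute value of a coefficient or constant term of the
functions just used. It has exponential bit length. By (b), $x'$ solves a
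nonsingular $d\times d$ integer system in which all numbers have absolute value
at most $B=q\,d!\,c^d+c$. By Cramer's rule, the entries of $x'$ are at most
$d!\,B^d$. Since $d$, $\log q$, and $\log c$ are exponential, so is the bit
length of $x'$.
\end{proof}

\begin{theorem}
\label{thm:size}
If $H\nsubseteq K$, then there is a refutation of exponential bit length. Hence
there are a compressed counter-example of exponential size and a simple
counter-example of doubly exponential size.
\end{theorem}

\begin{proof}
Take a refutation from Proposition~\ref{prop:ref} and replace each of its at
most $2^n$ profiles by the substitute from Lemma~\ref{lem:profile}(2). The two
counter-examples are its graph and the unpacking of that graph.
\end{proof}

\subsection{Complexity}

Haase and Hofman~\cite{hh} proved that it is \coNEXP-complete to decide whether
two regular commutative expressions, that is, bag expressions whose only
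interval is $*$, define the same language. We spell out the easy reduction
behind the lower bound of~\cite{sw18}.

\begin{proposition}
\label{prop:hard}
Deciding $H\subseteq K$ for arbitrary schemas is \coNEXP-hard.
\end{proposition}

\begin{proof}
Given $E_1$ and $E_2$, take fresh symbols $b,b'$ and let
$E=(b\sh E_1)\mid(b'\sh E_2)$ and $E'=(b\sh E_2)\mid(b'\sh E_1)$. Then
$L(E_1)=L(E_2)$ iff $L(E)\subseteq L(E')$. Let $H$ have the rules
$o\to\epsilon$ and $r\to E$, where each symbol $a$ is read as $a\dbl o$. Build
$K$ from $E'$ in the same way. If $L(E)\subseteq L(E')$, then a typing valid
for $H$ is, up to renaming, valid for $K$. Otherwise, take a bag in
$L(E)\setminus L(E')$, which is necessarily nonempty. The star whose edge
labels form this bag is a counter-example.
\end{proof}

\begin{theorem}
\label{thm:main}
Containment for \ShEx{} is \coNEXP-complete. In particular, it is in \oldbound.
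\end{theorem}

\begin{proof}
To verify $H\nsubseteq K$, guess a list of kinds and profiles of exponential
bit length, and check with Lemma~\ref{lem:profile}(1) that it is a refutation.
This takes exponential time and is correct by Proposition~\ref{prop:ref} and
Theorem~\ref{thm:size}. Hardness is Proposition~\ref{prop:hard}.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:end}

Refutations reduce containment to shrinking and testing one neighborhood at a
time. For shape graphs this takes a pigeonhole argument. For arbitrary schemas
it takes Hall's theorem and two uses of Lemma~\ref{lem:corner}. The table
compares the resulting bounds with the earlier ones.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & Staworko and Wieczorek & This paper\\
\hline
\ShExZero, containment & \EXP-complete~\cite{sw19} & \EXP-complete\\
\ShEx, containment & \coNEXP-hard, in \oldbound & \coNEXP-complete\\
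\ShEx, compressed counter-example & doubly exponential & exponential\\
\ShEx, simple counter-example & triply exponential & doubly exponential\\
\hline
\end{tabular}
\end{center}

Proposition~\ref{prop:ref} relies on the monotonicity of matching. A natural
next question is whether the same bounds hold for schemas with stratified
negation.

\end{document}
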